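# Equation of state of directed percolation to third order and its fluctuations to second order in ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the universal equation of state of directed percolation to third order in $\epsilon=4-D$. The new term is found in closed form, because the only three-loop diagrams that affect it add up to two equilibrium vacuum graphs. The known relation $2\beta-1$ for the susceptibility amplitude ratio turns out to fail at this order. We also obtain the scaling function of the order parameter fluctuations to second order, which explains a shift law observed in simulations. In four dimensions the fluctuations are found to diverge with the logarithmic exponent $1/6$.

## 1. INTRODUCTION

A universality class is specified by its scaling functions and amplitude combinations as well as by its exponents [1]. The renormalization group (RG) gives access to all of them, but scaling functions are harder to calculate, since they involve the finite parts of Feynman diagrams. For the Ising class the equation of state has long been known to order $\epsilon^3$ [2,3].

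Among transitions into an absorbing state, the corresponding role is played by directed percolation (DP) [4,5,6]. Janssen, Kutbay and Oerding calculated its equation of state to order $\epsilon^2$ [7]. In parametric form their result is $H(\theta)=\theta(2-\theta)$. It implies that the ratio of the susceptibility amplitudes above and below the transition is $U=2\beta-1$. The leading and next-to-leading logarithmic corrections in $D=4$ were derived in [8].

Lübeck and Willmann measured the scaling functions of the order parameter, of its susceptibility and of its fluctuations [9,10]. They concluded that terms beyond $\epsilon^2$ are needed in low dimensions. They also noticed that the ratio of the fluctuations on the two sides of the transition follows a shifted mean-field curve, and suggested that an RG analysis might explain this. In $D=4$ they took the fluctuations to remain finite.

The critical exponents have since been calculated to three loops [11]. For the equation of state, Hnatič *et al.* recently sorted the 65 three-loop diagrams and reported that the numerical evaluation of 16 of them is in progress [12]. They state as an open question whether $U=2\beta-1$ is corrected at third order. We know of no $\epsilon$-expansion of the scaling function of the fluctuations.

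In this work we show that

$$H(\theta)=\theta(2-\theta)\Big[1-\frac{K}{216}\,\epsilon^3\theta\Big]+O(\epsilon^4),\qquad U=2\beta-1+\frac{K}{108}\,\epsilon^3+O(\epsilon^4),\tag{1}$$

where

$$K=4\zeta(3)-1-2\lambda=1.46432\ldots,\qquad \lambda=\int_0^1\frac{\ln(1/t)\,dt}{1-t+t^2}=1.17195\ldots\tag{2}$$

We then determine the fluctuations to order $\epsilon^2$, derive the shift law, and correct the assumed behavior in $D=4$. Like those of [7,8], these are results of renormalized perturbation theory. All simulation data quoted are taken from [9].

Two ingredients have equilibrium precedents. The parametric equation of state [13] of the Ising model is a polynomial at each order in $\epsilon$ [2], and the most singular terms of that expansion belong to a cubic theory [14]. Our classification of the DP diagrams is the one used in [12].

Section 2 sets up the loop expansion, and Sec. 3 introduces scaling forms from which most diagrams drop out. The remaining ones are evaluated in Sec. 4. Amplitude combinations follow in Sec. 5 and conclusions in Sec. 6.

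## 2. MODEL AND LOOP EXPANSION

The DP class is described by the Itô equation [4,6]

$$\partial_t n=(\nabla^2-\tau)n-n^2+h+\zeta,\qquad \langle\zeta(\mathbf r,t)\zeta(\mathbf r',t')\rangle=2v\,n\,\delta(\mathbf r-\mathbf r')\delta(t-t').\tag{3}$$

Here $-\tau$ is proportional to the distance $\delta p$ from the transition, and $h$ is the conjugated field. We study the stationary order parameter $\rho=\langle n\rangle$, the susceptibility $\chi=\partial\rho/\partial h$, and the fluctuations $\Delta\rho$, i.e., the equal-time second cumulant at zero momentum.

We use dimensional regularization and write $\alpha=\epsilon/2$. A constant is absorbed into $v$, so that the loop measure is $\int_k=\int d^Dk/[\pi^{D/2}\Gamma(1+\alpha)]$. Then

$$A_1=\int_k\frac1{k^2+1}=-\frac1{\alpha(1-\alpha)},\qquad A_2=\int_k\frac1{(k^2+1)^2}=\frac1\alpha .$$

Put $n=\rho+\phi$. The average of Eq. (3) gives $h=\tau\rho+\rho^2+\langle\phi^2\rangle$, and $\phi$ has the mass $m=\tau+2\rho$. In terms of the response field $\tilde\phi$ there are three vertices: the nonlinearity $\tilde\phi\phi^2$, the additive noise $v\rho\tilde\phi^2$, and the multiplicative noise $v\tilde\phi^2\phi$.

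Suppose a diagram for $h$ contains these vertices $i$, $j$ and $j'$ times. Matching the legs gives $i=j'+2j-1$, so the number of loops is $L=j+j'$. Causality requires $j\ge1$. Dimensional analysis therefore yields

$$\frac h\rho=\tau+\rho+\sum_{L\ge1}v^Lm^{1-L\alpha}\sum_{j=1}^{L}a_{Lj}\,c^{\,j-1},\qquad c=\frac\rho m .\tag{4}$$

The diagrams with $j=L$ contain no multiplicative noise. They describe relaxation at the temperature $T=v\rho$ with the Hamiltonian $\int[\frac12(\nabla\phi)^2+\frac m2\phi^2+\frac13\phi^3]$, plus a linear term that keeps $\langle\phi\rangle=0$. Order by order, their equal-time averages are Gibbs averages. Their contribution to $\langle\phi^2\rangle$ is thus $2\partial_m\mathcal V$, where $\mathcal V$ is the sum of the one-particle irreducible static vacuum graphs:

$$\mathcal V=\frac T2\int_k\ln(k^2+m)-\frac{T^2}3I_{\rm sun}-T^3\Big(I_{\rm ring}+\frac23I_{\rm tet}\Big)+O(T^4).\tag{5}$$

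We used the vertex factor 2 and the symmetry factors $1/12$, $1/16$ and $1/24$. The graph $I_{\rm tet}$ is the tetrahedron. With the bubble $B(k)=\int_q(q^2+m)^{-1}((k+q)^2+m)^{-1}$, the other two are

$$I_{\rm sun}=\int_k\frac{B}{k^2+m},\qquad I_{\rm ring}=\int_k\frac{B^2}{(k^2+m)^2}.$$

From now on integrals are taken at $m=1$ unless $m$ is shown, and a prime on an integral denotes $\partial_m$. With $J=-I_{\rm sun}'/3=\int_kB/(k^2+1)^2$, Eq. (5) gives

$$a_{11}=A_1,\qquad a_{22}=2J,\qquad a_{33}=-2I'_{\rm ring}-\tfrac43I'_{\rm tet}.\tag{6}$$

The last coefficient is the sum of the 16 diagrams left open in [12].

## 3. UNIVERSAL SCALING FORMS

For $R>0$, let $\rho_0(R)$ be the zero-field order parameter at $\tau=-R$, and let $\chi_-(R)$ be the zero-field susceptibility at $\tau=+R$. We define the variables $R,\theta$ and the function $H$ by

$$\tau=R(1-\theta),\qquad \rho=\rho_0(R)\,\frac\theta2,\qquad h=\frac{\rho_0(R)}{4\chi_-(R)}\,H(\theta).\tag{7}$$

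In general $H$ also depends on $R$. By construction $H(0)=H(2)=0$ and $H'(0)=2$. As expansion parameter we use

$$w=1-\frac{d\ln\rho_0}{d\ln R}.\tag{8}$$

Equation (4) gives $\rho_0=R[1-vA_1R^{-\alpha}+O(v^2)]$, and hence $w=vR^{-\alpha}/(1-\alpha)+O(v^2)$.

Constant rescalings of $\tau$, $\rho$ and $h$ change neither $H$ nor $w$. Since the theory is multiplicatively renormalizable [4,6], both are power series in the renormalized coupling at the scale $R$, with coefficients regular at $\epsilon=0$. Eliminating the coupling, we find that $H$ is a series in $w$ with regular coefficients. The first non-vanishing correction can be read off from the bare series, so no renormalization constants are needed. For $D<4$ and $R\to0$ one has $w\to1-\beta=\epsilon/6+O(\epsilon^2)$.

We now choose units with $R=1$ and write $\rho_0=1+\eta$. Then

$$m=1+\eta\theta,\qquad \rho=(1+\eta)\frac\theta2,\qquad \eta=-vA_1+O(v^2).\tag{9}$$

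Insert this into Eq. (4). Each factor $\theta$ that comes from expanding $m$ carries at least one factor $v$. The term of order $v^L$ in $h/\rho$ is therefore a polynomial in $\theta$ of degree at most $\max(1,L-1)$. It also vanishes at $\theta=2$. Together with $H'(0)=2$ this implies, to all orders,

$$H(\theta)=\theta(2-\theta)\Big[1+\theta\sum_{L\ge3}w^Lp_{L-3}(\theta)\Big],\tag{10}$$

where $p_n$ is a polynomial of degree at most $n$. The two-loop result of [7] thus follows without evaluating any diagram. At three loops a single number $p_0$ remains.

The fluctuations simplify in a similar way. At $L$ loops, both $\Delta\rho/(vc)$ and $\chi^{-1}/m$ are polynomials of degree $L$ in $c$. The leading terms of $\Delta\rho$ contain no multiplicative noise. Those of $\chi^{-1}=\partial h/\partial\rho$ come from the terms $j=L$, differentiated through $m$ at fixed $T$. Both belong to the equilibrium model, for which $\Delta\rho=T\chi$. The highest power of $c$ therefore cancels at every order of the product:

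$$\frac{\Delta\rho}{v\rho\chi}=1+vf_1m^{-\alpha}+v^2(f_{20}+f_{21}c)\,m^{-2\alpha}+O(v^3).\tag{11}$$

We insert Eq. (9) and divide by the value at $\theta=0$. The quotient is again invariant under rescalings, and we obtain

$$\Delta\rho=\Delta_0(R)\,\frac\theta2\,\frac{\chi}{\chi_-(R)}\,\big[1+\kappa w^2\theta+O(w^3)\big],\qquad \Delta_0=\rho_0\lim_{\theta\to0}\frac{\Delta\rho}\rho .\tag{12}$$

To this order only the value of $\kappa$ at $\epsilon=0$ is needed:

$$\kappa=\lim_{\alpha\to0}\Big(\alpha A_1f_1+\tfrac12f_{21}\Big).\tag{13}$$

## 4. EQUATION OF STATE AND FLUCTUATIONS

### 4.1 The equation of state at three loops

By Eq. (10), the coefficient of $\theta^2$ in $h/\rho$ starts with $-p_0w^3/2$. At order $v^3$ only three terms of Eq. (4) contribute to it:

$$va_{11}m^{1-\alpha},\qquad v^2a_{22}\,\rho\, m^{-2\alpha},\qquad v^3a_{33}\,\rho^2m^{-1-3\alpha}.$$

In particular $a_{31}$ and $a_{32}$, which comprise the other 49 three-loop diagrams, do not enter. Using Eqs. (6) and (9) and $A_2=-(1-\alpha)A_1$, we find the coefficient of $v^3\theta^2$ to be

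$$\frac\alpha2A_1^2A_2+2\alpha A_1J-\frac12I'_{\rm ring}-\frac13I'_{\rm tet}=-\frac12\mathcal R'-\frac13I'_{\rm tet}.\tag{14}$$

Here we have introduced the ring with subtracted bubbles,

$$\mathcal R(m)=\int_k\frac{[B(k)+A_1]^2}{(k^2+m)^2}=I_{\rm ring}m^{-3\alpha}+2A_1Jm^{-2\alpha}+A_1^2A_2m^{-\alpha}.$$

The tetrahedron has the known pole $I_{\rm tet}=2\zeta(3)/\alpha+O(1)$ [15] and scales as $m^{-3\alpha}$. Hence $I'_{\rm tet}\to-6\zeta(3)$.

The sum $B+A_1$ is finite for $\alpha\to0$, and the integrand of $\mathcal R'$ decays as $k^{-6}\ln^2k$. Thus $\mathcal R'$ can be evaluated directly in four dimensions. There

$$B+A_1=\xi-\ln m-\ell(k^2/m),\qquad \ell(s)=\frac{1+t}{1-t}\ln\frac1t,\qquad s=\frac{(1-t)^2}t,$$

with $0<t\le1$ and $\xi=1$. We keep $\xi$ general for later use. Let $d\mu=s\,ds/(1+s)^2$ and $N=1-t+t^2$. Then

$$\ell\,d\mu=\frac{(1-t^2)^2}{tN^2}\ln\frac1t\,|dt|=\Big[\frac1t+\frac1N-\frac d{dt}\frac{t(2t-1)}N\Big]\ln\frac1t\,|dt| .$$

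After an integration by parts the last term is proportional to $\int_0^1(2t-1)\,dt/N=0$. Up to terms that vanish for $\Lambda\to\infty$,

$$\int_0^\Lambda\ell\,d\mu=\tfrac12\ln^2\Lambda+\lambda,\qquad \int_0^\Lambda d\mu=\ln\Lambda-1 .$$

With the cutoff $k^2<\Lambda$ we have $\mathcal R(m)=\int_0^{\Lambda/m}(\ell-\xi+\ln m)^2d\mu$. Differentiating at $m=1$ and removing the cutoff gives

$$\mathcal R'=-(\ln\Lambda-\xi)^2+\ln^2\Lambda+2\lambda-2\xi(\ln\Lambda-1)=1+2\lambda-(1-\xi)^2 .\tag{15}$$

For $\xi=1$, Eq. (14) equals $2\zeta(3)-\frac12-\lambda=K/2$. Thus $p_0=-K$ at $\epsilon=0$, and

$$H(\theta)=\theta(2-\theta)\big[1-Kw^3\theta\big]+O(w^4,\epsilon w^3).\tag{16}$$

Setting $w=\epsilon/6+O(\epsilon^2)$ gives the first formula of Eq. (1).

The cubic term cannot be removed by moving the zero of $H$. To see this, replace $\theta/2$ in Eq. (7) by $(1+aw)\theta/2$. This shifts $\eta$ by $aw$, so that $\xi=1-a$. By Eq. (15), $K$ is then replaced by $K+a^2>0$.

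The Ising model provides an independent check, since the same static graphs control its most singular terms. In Sec. 3.2 of [3] the one-loop Widom function is proportional to $(x+3)\ln(x+3)$. The three-loop function behaves as $[\ln^2(x+3)+4\zeta(3)-1-2\lambda]/[12(x+3)]$ for $x\to-3$, with the same constant $K$.

### 4.2 The fluctuations at two loops

Let $v^{n-1}C_n$ be the stationary equal-time cumulant of order $n$. We set $m=1$ and $E_i=k_i^2+1$. Itô's formula applied to Eq. (3) gives

$$\begin{aligned}
E_1C_2(k_1)&=c-v\int_qC_3(k_1,q,-k_1-q),\\
(E_1+E_2+E_3)\,C_3&=2\sum_iC_2(k_i)-2\sum_{i<j}C_2(k_i)C_2(k_j)-v\sum_i\int_qC_4(q,k_i-q,\ldots),\\
(E_1+\dots+E_4)\,C_4&=2\sum_{i<j}\big[1-C_2(k_i)-C_2(k_j)\big]C_3(k_i+k_j,\ldots)+O(v),
\end{aligned}\tag{17}$$

where the dots stand for the remaining momenta. In this subsection $\int$ means $\int_k\int_q$, and we abbreviate

$$x=k^2+1,\quad y=q^2+1,\quad z=(k+q)^2+1,\quad \bar x=x+\tfrac12,\quad\bar y=y+\tfrac12,$$

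$$V=x+y,\quad \Sigma=x+y+z,\quad P=\Sigma+1,\quad e=\frac1x+\frac1y+\frac1z,\quad f(x)=\frac2x-\frac3{2\bar x}.$$

The integral is invariant under permutations of $x,y,z$.

At tree level $C_2=c/x$ and $C_3=2ce/\Sigma-2c^2/(xyz)$. For the momenta $(0,k,-k)$ the latter reduces to $t(x)=2cf(x)-2c^2/x^2$. The fourth cumulant is needed for the momenta $(k,-k,q,-q)$ and $(0,k,q,-k-q)$. Under the integral it equals, respectively,

$$\begin{aligned}
C_4^a&=\frac1V\Big[\Big(1-\frac{2c}x\Big)t(y)+\Big(1-\frac{2c}y\Big)t(x)+4\Big(1-\frac cx-\frac cy\Big)C_3\Big],\\
C_4^b&=\frac2P\Big[(3-3c-ce)\,C_3+\sum_{\rm cyc}\Big(1-\frac cy-\frac cz\Big)t(x)\Big].
\end{aligned}$$

Iterating Eq. (17) yields

$$\frac{\Delta\rho}v=c-v\int_kt(x)+v^2\int\frac1{2\bar x}\Big\{2\Big(1-\frac{2c}x\Big)t(y)+\frac4x\Big(1-c-\frac cx\Big)C_3+C_4^a+2C_4^b\Big\}+O(v^3).\tag{18}$$

The coefficient of $v^2c^2$ is $-8W$. Using $1/(\Sigma P)=1/\Sigma-1/P$, we have

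$$\begin{aligned}
W=\int\frac1{2\bar x}\Big\{&\frac1{2y^2}+\frac{f(y)}x+\frac1{x^2yz}+\frac3{xyz}+\frac e\Sigma\Big(3+e+\frac1x+\frac1{x^2}+\frac1{xy}\Big)\\
&+\frac1{4V}\Big(\frac1{x^2}+\frac1{y^2}+\frac{2f(y)}x+\frac{2f(x)}y+\frac4{xyz}\Big)-\frac1P\sum_{\rm cyc}\Big(\frac1{yz}+\frac3x+\frac3{2\bar xy}+\frac3{2\bar xz}\Big)\Big\}.
\end{aligned}$$

The susceptibility follows from $h=\tau\rho+\rho^2+v\int_kC_2$. The one-loop term of $\chi^{-1}$ is $v(A_1-2cA_2)$. Its coefficient of $v^2c$ is $4J-4J_1'$, where $J_1=\int e/(x\Sigma)$ and

$$-J_1'=\int\Big(\frac2{x^3\Sigma}+\frac4{x^2y\Sigma}+\frac3{x^2\Sigma^2}+\frac6{xy\Sigma^2}\Big).$$

With $\bar f=\int_kf(x)$, the coefficients in Eq. (11) are therefore

$$f_1=A_1-2\bar f,\qquad f_{21}=-8W+4J-4J_1'+4A_2\bar f+2A_1A_2 .$$

We insert these into Eq. (13) and use $\alpha A_1=A_1+A_2$. The linear relations among the denominators, such as $P=\bar x+\bar y+z$ and $\bar x+y-V=\frac12$, allow a partial fraction decomposition. Together with the permutation symmetry it gives

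$$\begin{aligned}
\kappa=\lim_{\alpha\to0}\int\Big\{&\frac3{xy}-\frac9{\bar xy}-\frac3{\bar x\bar y}+\frac2{x^2y}-\frac3{\bar x^2y}-\frac2{x^2yz}\\
&+\frac1V\Big(\frac{18}{\bar x}+\frac3{\bar x^2}-\frac2{x^2}+\frac8{\bar xz}\Big)-\frac1{V^2}\Big(\frac{16}x+\frac8{xz}\Big)\\
&+\frac1\Sigma\Big(\frac{12}{\bar x}-\frac{12}x-\frac{12}{\bar xy}-\frac8{x^2y}\Big)+\frac6{x^2\Sigma^2}\\
&+\frac1P\Big(\frac{12}x-\frac{12}{\bar x}+\frac4{xy}+\frac8{\bar xy}-\frac{12}{\bar x\bar y}+\frac6{\bar x^2y}\Big)+\frac1{P^2}\Big(\frac{12}{\bar xy}+\frac6{\bar x\bar y}\Big)\Big\}.
\end{aligned}\tag{19}$$

We evaluate these integrals by lowering the dimension by two, as in [16]. Let $\Pi=d_1\cdots d_n$ be a product of denominators $d_i=Q_i(k,q)+m_i$, where the $Q_i$ are quadratic forms. Define the symmetric matrix $g$ by $\mathcal U=\det\sum_it_iQ_i=\frac12\,t^{\mathsf T}g^{-1}t$. Let $[\,\cdot\,]$ denote the two-loop integral in $D-2$ dimensions, with the measure $d^{D-2}k/(\pi^{D/2-1}\Gamma(1+\alpha))$ per loop.

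The Schwinger integrand of $1/(d_j\Pi)$ is $t_j\,\mathcal U^{-D/2}\exp(-\sum_i m_it_i)$, and $t_j=\sum_ig_{ji}\partial_i\mathcal U$. Integration by parts and dimensional analysis give, respectively,

$$(1-\alpha)\int\frac1{d_j\Pi}=\sum_ig_{ji}\Big(\Big[\frac{d_i}\Pi\Big]-m_i\Big[\frac1\Pi\Big]\Big),\qquad (n-D)\int\frac1\Pi=\sum_jm_j\int\frac1{d_j\Pi}.\tag{20}$$

The matrix $g$ does not depend on the masses. For $(x,y,z)$ it is $g_{ij}=\frac12-\delta_{ij}$. For $(x,y,\Sigma)$, $(x,z,V)$, $(x,\Sigma)$ and $(x,V)$ it is

$$\begin{pmatrix}-2&-1&1\\-1&-2&1\\1&1&-\frac12\end{pmatrix},\quad
\begin{pmatrix}-2&0&1\\0&-\frac12&\frac12\\1&\frac12&-\frac12\end{pmatrix},\quad
\begin{pmatrix}-\frac32&\frac12\\\frac12&0\end{pmatrix},\quad
\begin{pmatrix}-2&1\\1&0\end{pmatrix}.$$

Differentiating Eq. (20) with respect to the mass in $x$ also gives

$$2(1-\alpha)\int\frac1{x^2\Sigma^2}=\Big[\frac1{x\Sigma}\Big]+(1-2\alpha)\Big[\frac1\Sigma\Big].$$

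By symmetry $[1/(xV)]=\frac12[1/(xy)]$ and $[1/(xzV)]=\frac12[1/(xyz)]$. The integral in Eq. (19) now becomes

$$\frac1{1-\alpha}\Big(S_0+\frac{S_1}{1-\alpha}+\frac{S_2}{1-2\alpha}\Big),\tag{21}$$

where $S_0,S_1,S_2$ are the linear combinations listed in Table 1.

**Table 1.** The integrals $[1/\Pi]$, up to $O(\alpha)$, and their coefficients in Eq. (21).

| $\Pi$ | $[1/\Pi]$ | $S_0$ | $S_1$ | $S_2$ |
|---|---|---|---|---|
| $xy$ | $\alpha^{-2}$ | −1 | 3 | 0 |
| $\bar xy$ | $\alpha^{-2}(3/2)^{-\alpha}$ | 3 | −27/2 | 0 |
| $\bar x\bar y$ | $\alpha^{-2}(9/4)^{-\alpha}$ | −3 | −27/4 | 12 |
| $xP$ | $\frac12\mathcal E(\frac34,\frac53)$ | 0 | 15 | −8 |
| $\bar xP$ | $\frac12\mathcal E(\frac{27}{16},\frac79)$ | 18 | −63/4 | −16 |
| $x\Sigma$ | $\frac12\mathcal E(\frac34,1)$ | 27 | −9 | −12 |
| $\bar x\Sigma$ | $\frac12\mathcal E(\frac{27}{16},\frac13)$ | 0 | 27/4 | −6 |
| $zV$ | $\frac12\mathcal E(\frac14,3)$ | −8 | 0 | 8 |
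| $\bar xV$ | $\mathcal E(\frac94,\frac13)$ | 3 | 27/2 | −4 |
| $P$ | $\frac43\mathcal N(\frac{16}3)$ | 0 | −9/2 | 0 |
| $\Sigma$ | $\mathcal N(3)$ | $3-6\alpha$ | 9/2 | 0 |
| $V$ | $2\mathcal N(4)$ | −18 | 9 | 0 |
| $xyz$ | $\Psi(1,1,1;1)=2\lambda$ | 3 | 0 | 0 |
| $xyP$ | $\Phi_1=\frac12\Psi(1,1,2;\frac14)=0.721503$ | 0 | 0 | 8 |
| $\bar xyP$ | $\Phi_2=\frac12\Psi(\frac32,1,2;\frac14)=0.621420$ | −6 | 0 | 20 |
| $\bar x\bar yP$ | $\Phi_3=\frac12\Psi(\frac32,\frac32,2;\frac14)=0.536955$ | −6 | 0 | −30 |
| $\bar xy\Sigma$ | $\Phi_4=\frac12\Psi(\frac32,1,\frac32;\frac14)=0.669273$ | 0 | 0 | −12 |
| $\bar xzV$ | $\Phi_5=\Psi(3,1,2;\frac12)=0.993041$ | 0 | 0 | 8 |

The entries with one or two denominators involve

$$\mathcal N(a)=-\frac{a^{-\alpha}}{2\alpha(1-2\alpha)},\qquad \mathcal E(a,b)=\frac{a^{-\alpha}}{2\alpha^2}+\frac{\pi^2}{12}+{\rm Li}_2(-b).$$

They follow by completing the square in one momentum and using

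$$\int_0^\infty\frac{s^{-\alpha}(s+1+b)^{-\alpha}}{s+1}\,ds=\frac{\Gamma(1-\alpha)\Gamma(2\alpha)}{\Gamma(1+\alpha)}+\alpha\,{\rm Li}_2(-b)+O(\alpha^2).$$

The entries with three denominators converge in two dimensions. After a rescaling their denominators are $k^2+m_1$, $q^2+m_2$ and $k^2+q^2+2\sqrt r\,k\cdot q+m_3$. Feynman parameters then give

$$\begin{aligned}
\Psi(m_1,m_2,m_3;r)&=\int_1^\infty\!\!\int_1^\infty\frac{ds\,ds'}{(ss'-r)\,[m_1(s-1)+m_2(s'-1)+m_3]}\\
&=\int_0^1\frac{dt}{m_1+(m_3-m_1-m_2)t+m_2rt^2}\,\ln\frac{m_1+(m_3-m_1)t}{m_2\,t\,(1-rt)} .
\end{aligned}$$

For the decimals, the $\ln t$ part was integrated as a power series and the smooth remainder by the four-point Gauss rule.

All poles cancel in Eq. (21), as renormalizability demands. The three terms in its bracket have the double poles $\frac{39}4$, $-\frac{45}4$ and $\frac32$. Their simple poles are

$$\tfrac{33}2+\tfrac{55}2\ln2-\tfrac{81}4\ln3,\qquad -\tfrac{39}2-\tfrac{39}2\ln2+\tfrac{75}4\ln3,\qquad 3-8\ln2+\tfrac32\ln3 .$$

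The finite part is

$$\begin{aligned}
\kappa={}&6+\tfrac{57}2\ln3-\tfrac{131}2\ln2+\tfrac14(31\ln2-5\ln3)\ln\tfrac32+\tfrac{19}{24}\pi^2+6\lambda\\
&+\tfrac72{\rm Li}_2(-\tfrac53)-\tfrac{55}8{\rm Li}_2(-\tfrac79)+\tfrac{103}8{\rm Li}_2(-\tfrac13)\\
&+8\Phi_1+14\Phi_2-36\Phi_3-12\Phi_4+8\Phi_5\\
\approx{}&-0.353 .
\end{aligned}\tag{22}$$

A further check is available in $D=0$. There the stationary density is proportional to $n^{h/v-1}\exp[-(\tau n+n^2/2)/v]$, so that $\Delta\rho=-v\,\partial\rho/\partial\tau$. Solving this together with $h=\tau\rho+\rho^2+\Delta\rho$ gives the two-loop term $10c-30c^2+20c^3$ in Eq. (18), and $\alpha A_1f_1+\frac12f_{21}=-6$. The integrand of Eq. (19) at $x=y=z=1$ is indeed $-6$.

### 4.3 Below the upper critical dimension

For $D<4$ the zero-field functions become power laws, and $w=1-\beta$. We use the metric factors $a_p,a_h,a_\Delta$ and the normalizations $\tilde R(1,0)=\tilde R(0,1)=\tilde D(0,1)=1$ of [9]. Let $\sigma$ be the field exponent, $\gamma'$ the fluctuation exponent, and $\delta=\sigma/\beta$. The scaling functions $\tilde R$ of the order parameter and $\tilde D$ of the fluctuations are then given by

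$$a_p\,\delta p=R(\theta-1),\quad \rho=R^\beta\frac\theta2,\quad a_hh=\Big(\frac{R^\beta}2\Big)^{\delta}\frac{H(\theta)}{H(1)},\quad a_\Delta\Delta\rho=\Big(\frac{R^\beta}2\Big)^{-\gamma'/\beta}\frac{G(\theta)}{G(1)} .\tag{23}$$

At fixed $\delta p$ one has $dR/R=d\theta/(1-\theta)$. Hence

$$\frac\chi{\chi_-}=X(\theta)=\frac{2(1-w\theta)}{(1-\theta)H'(\theta)+\sigma H(\theta)},\qquad G(\theta)=\theta X(\theta)\big[1+\kappa w^2\theta+O(\epsilon^3)\big].\tag{24}$$

Together with the three-loop exponents of [11], these formulas determine the order parameter and the susceptibility through $\epsilon^3$. They determine the fluctuations through $\epsilon^2$. The whole range $0\le\theta\le2$ is covered.

### 4.4 At the upper critical dimension

Equations (12) and (16) were derived without using a fixed point, so they also hold in $D=4$. There $\rho_0\propto R|\ln R|^{1/3}$ and $w\simeq1/(3|\ln R|)$ [8]. Equation (16) thus expresses the full equation of state through the two zero-field curves, with a relative error $O(|\ln R|^{-4})$.

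The amplitude of the fluctuations follows from Eq. (18):

$$\Delta_0=v\big[1-v(A_1+2\bar f)R^{-\alpha}+O(v^2)\big],\qquad A_1+2\bar f=A_1\big[5-3(3/2)^{1-\alpha}\big].$$

The last bracket tends to $1/2$ for $\alpha\to0$, so that $d\ln\Delta_0/d\ln R=-w/2+O(w^2,\epsilon w)$. Below four dimensions this reproduces the known exponent $\gamma'=\epsilon/12+O(\epsilon^2)$.

In four dimensions $w^2$ is integrable with respect to $\ln R$, and therefore $\Delta_0\propto(\rho_0/R)^{1/2}$ asymptotically. Hence

$$\Delta\rho(\delta p>0,\,h=0)\propto|\ln\delta p|^{1/6},\qquad \Delta\rho(\delta p=0,\,h)\propto|\ln h|^{1/6}.\tag{25}$$

The logarithmic exponent of the fluctuations, which was set to zero in [9,10], is thus $1/6$. Over the fields simulated in [9], $2\times10^{-6}\le h\le5\times10^{-5}$, the factor $|\ln h|^{1/6}$ changes by only 5%. This may be why the divergence was not seen.

## 5. UNIVERSAL AMPLITUDE COMBINATIONS

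The susceptibility ratio is $U=\chi(\delta p,0)/\chi(-\delta p,0)=X(2)$, where $\delta p>0$. Since $H'(2)=-2(1-2Kw^3)$, we find

$$U=\frac{2\beta-1}{1-2K(1-\beta)^3}+O(\epsilon^4)=2\beta-1+0.013559\,\epsilon^3+O(\epsilon^4).\tag{26}$$

This answers the question raised in [12]: the relation $U=2\beta-1$ fails at third order. Because $H(2)=0$ for every $R$, the first expression also holds in $D=4$, up to $O(w^4)$, with $\beta$ replaced by the local slope $1-w$.

The combination $R_\chi$ equals $\chi/a_h$ at $R=1$, $\theta=2$. Equation (23) gives $\chi_-(1)=a_h2^{\delta-2}H(1)$, and so

$$R_\chi=2^{\delta-2}(1-Kw^3)\,U+O(\epsilon^4)=2^{\delta-2}(2\beta-1)+\frac K{216}\,\epsilon^3+O(\epsilon^4).\tag{27}$$

The zero-field amplitude of the fluctuations is

$$\tilde D(1,0)=2^{\gamma'/\beta}\frac{G(2)}{G(1)}=2^{\gamma'/\beta}\,\delta\,(2\beta-1)\Big[1+\frac\kappa{36}\epsilon^2\Big]+O(\epsilon^3).\tag{28}$$

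We turn to the fluctuation ratio $Q(x)=\tilde D(1,x)/\tilde D(-1,x)$, where $x=a_hh|a_p\delta p|^{-\sigma}$. In mean-field theory $x=Q/(Q-1)^2$. The function $a(x)=Q/[x(Q-1)^2]$ therefore satisfies $Q(x)=Q_{\rm MF}(a(x)\,x)$. The observation of [9] is that $a(x)$ is nearly constant.

Through order $\epsilon^2$ the function $H$ is symmetric about $\theta=1$. The two states being compared then have the same $R$, and $\theta=1\pm u$ with $0<u\le1$. Equations (23) and (24) give

$$x=2^{-\delta}\,\frac{1-u^2}{u^\sigma},\qquad Q=\frac{(1+u)(1-bu)}{(1-u)(1+bu)},\qquad b=\frac w{1-w}-\kappa w^2,$$

up to $O(\epsilon^3)$. It follows that $a(x)=2^{\delta-2}u^{\sigma-2}(1-b^2u^2)/(1-b)^2$. The two-loop exponents [6] give $\sigma=2+\epsilon^2/18+O(\epsilon^3)=2+2w^2+O(w^3)$. Hence

$$a(x)=a_D\big[1+w^2(\ln u^2+1-u^2)+O(w^3)\big],\tag{29}$$

$$\ln a_D=2(1+\ln2)\,w+(2+4\ln2-2\kappa)\,w^2+O(w^3).\tag{30}$$

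The shift law is thus exact at order $\epsilon$. It is violated at order $\epsilon^2$, but the violation vanishes quadratically for $x\to0$, where $u\to1$. For $u\ge\frac12$, which at lowest order means $Q\ge3$, the correction in Eq. (29) is at most $0.64\,w^2$. This is about 2% in $D=3$ and 11% in $D=2$.

Table 2 compares our formulas with the simulations.

**Table 2.** Amplitude combinations evaluated with the exponents used in [9]: $(\beta,\sigma)=(0.81,\,2.04)$ for $D=3$ and $(0.584,\,2.18)$ for $D=2$. For $U$ and $R_\chi$ we use the first expressions in Eqs. (26) and (27). The two-loop rows correspond to $K=0$.

| Quantity | Source | $D=3$ | $D=2$ |
|---|---|---|---|
| $U$ | two loops | 0.620 | 0.168 |
| | three loops | 0.633 | 0.213 |
| | simulation [9] | 0.65(3) | 0.25(1) |
| $R_\chi$ | two loops | 0.888 | 0.558 |
| | three loops | 0.897 | 0.633 |
| | simulation [9] | 0.86(8) | 0.72(4) |
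| $a_D$ | Eq. (30) | 2.3 | 10.6 |
| | simulation [9] | 2.12 | 9.56 |

In $D=3$ the third-order term is smaller than the numerical errors. In $D=2$ it removes about half of the discrepancy in both $U$ and $R_\chi$. The shift factors agree to about 10%.

The two-dimensional values depend noticeably on how the series is truncated. For example, the two expressions in Eq. (26) give 0.21 and 0.28, while $1-2w+2Kw^3$ gives 0.38. The second-order value $U=0.243$ quoted in [9] is close to the data, but it corresponds to the truncated exponent $\beta\approx0.62$. In $D=1$ one has $\beta<1/2$, so the parametrization is singular inside the physical range, and we make no prediction.

## 6. CONCLUSIONS

We have obtained the DP equation of state and its amplitude combinations to order $\epsilon^3$, and the scaling function of the fluctuations to order $\epsilon^2$. Apart from the exponents, each involves a single new constant, $K$ and $\kappa$ respectively. The quadratic parametric form and the relation $U=2\beta-1$ both fail at three loops. The shift law for the fluctuations holds exactly at one loop and approximately at two loops. At the upper critical dimension the fluctuations diverge as $|\ln h|^{1/6}$, which could be tested by simulations over a wider range of fields.
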